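\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\zr}{\zeta_{\mathrm{rand}}}

\begin{document}

\title[Integral means of the random zeta function]{A Short Proof of the Integral Means Spectrum for the Random Riemann Zeta Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duplantier, Gayrard and Saksman proved that the complex integral means spectrum attached to Bagchi's randomized zeta function is almost surely equal to $|\beta|^2/4$ for $|\beta|\le2$ and to $|\beta|-1$ for $|\beta|\ge2$. We give a short, self-contained proof of their theorem, including convergence for all complex $\beta$ simultaneously and in every $L^q$. The proof combines one formula for the joint moments of the Euler product, applied at no more than three points, with the Azuma--Hoeffding inequality. It uses neither the prime number theorem, nor Gaussian approximation, nor the theory of multiplicative chaos. The same argument gives the spectrum of the holomorphic chaos in the unit disc.
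\end{abstract}

\maketitle

\section{Introduction}

\subsection{Integral means and the Kraetzer spectrum}
The integral means spectrum of a conformal map $F$ of the unit disc records, for each $\beta\in\C$, the power of $1/(1-r)$ that governs the growth of $\int_0^{2\pi}|F'(re^{i\theta})^\beta|\,d\theta$ as $r\to1$. Kraetzer \cite{Kr} conjectured, for real $\beta$, that the supremum of this exponent over all bounded maps is
\begin{equation}\label{eq:f}
f(\beta)=\begin{cases}|\beta|^2/4&\text{if }|\beta|\le2,\\ |\beta|-1&\text{if }|\beta|\ge2.\end{cases}
\end{equation}
A recent preprint \cite{OA} announces that the conjecture fails at $\beta=-1$. Independently of this question, $f$ is the free energy of Derrida's Random Energy Model \cite{De}, and it describes the freezing transition that Fyodorov, Hiary and Keating \cite{FHK} predicted for the Riemann zeta function on short intervals.

\subsection{Relation to earlier work on the random zeta function}
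Duplantier, Gayrard and Saksman \cite{DGS} showed that $f$ is exactly the spectrum of the (non-injective) primitive of Bagchi's random Euler product \cite{Ba}. Their first proof builds on \cite{ABH,AT}. It cuts the primes into scales, estimates each scale with the prime number theorem, and measures the sets of high points using Berry--Esseen bounds, chaining and Kistler's multiscale second moment method \cite{Ki}. They also sketch a second proof \cite[Section 5.3]{DGS}. That one relies on the Gaussian coupling of Saksman and Webb \cite{SW}, on negative moments of Gaussian multiplicative chaos, on a tail bound for the maximum of a log-correlated field, and on a localized three lines theorem.

The chaos measures of random Euler products are also constructed by Gorodetsky and Wong \cite{GW}, through a modified second moment method, and by Hu, Kim and Kriechbaum \cite{HKK}, through a Gaussian coupling. In the subcritical range both papers obtain convergence in $L^r$ for some $r>1$, and hence the moment bound of Lemma \ref{le:frac} below. We shall prove that bound directly, and we use no result from any of these papers.

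\subsection{Statement of the results}
Throughout, $p$ runs over the primes, and the $U_p$ are independent and uniform on the unit circle. For $\Re s>1/2$ and $\beta\in\C$, put
\[
\log\zr(s)=-\sum_p\log(1-U_pp^{-s}),\qquad \zr(s)^\beta=\exp\bigl(\beta\log\zr(s)\bigr).
\]
Our purpose is to reprove the main result of \cite{DGS}.

\begin{theorem}[{\cite[Theorem 1.1]{DGS}}]\label{th:zeta}
With probability one, every $\beta\in\C$ satisfies
\[
\lim_{\sigma\to\frac12^+}\frac{\log\int_0^1|\zr(\sigma+ih)^\beta|\,dh}{\log\bigl(1/(\sigma-\frac12)\bigr)}=f(\beta).
\]
For each $\beta$, the limit also holds in probability and in $L^q(\P)$, $0<q<\infty$.
\end{theorem}

With small changes we also recover its companion in the disc. Let $(G_n)_{n\ge1}$ be independent standard complex Gaussian variables, and let $H(z)=\sum_{n\ge1}G_nz^n/\sqrt n$ for $|z|<1$.

\begin{theorem}[{\cite[Theorem 1.2]{DGS}}]\label{th:disc}
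With probability one, every $\beta\in\C$ satisfies
\[
\lim_{r\to1^-}\frac{\log\int_0^{2\pi}|\exp(\beta H(re^{i\theta}))|\,d\theta}{\log\bigl(1/(1-r)\bigr)}=f(\beta).
\]
\end{theorem}

The difficult part of Theorem \ref{th:zeta} is the lower bound for $|\beta|<2$. We obtain it from two facts about the integral $Z$ in the statement: a moment of $Z$ of order slightly above $1$ is no larger than its mean suggests, and $\log Z$ is concentrated. To bound the moment, we compare the integral over an interval of length about $r$ with a single value of the same function $|\zr^\beta|$, taken at distance $r$ from the critical line. This leaves only expectations of products of two or three values of $\zr$, and these are explicit. The primes are never divided into scales.

Several of the ideas are borrowed. Moments of order $1+\delta$ go back to Kahane and Peyri\`ere \cite{KP}, and the splitting according to the distance from a marked point is that of the spine proofs for branching processes \cite{HH}. Where those proofs apply a conditional Jensen inequality, we use a pointwise interpolation inequality, in the spirit of the bounds for fractional moments of $L$-functions in \cite{RS,HRS}. Upgrading a moment estimate by concentration is a familiar device for random graphs \cite{Fr} and spin glasses \cite{Ta}. The use of convexity to pass beyond $|\beta|=2$, and the use of the pole of $\zeta$ to compute covariances, both appear in \cite[Section 5]{DGS}. What we add is the three-point comparison and the resulting short route to the full theorem.

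Section \ref{S2} contains the moment formula and three probability estimates. Theorem \ref{th:zeta} is deduced in Section \ref{S3}, and Theorem \ref{th:disc} in Section \ref{S4}.

\section{Preliminaries}\label{S2}

\subsection{Notation and first observations}
For $\Re z>0$, write $G(z)=\log\zr(\frac12+z)$. This series almost surely converges locally uniformly, so that $G$ is holomorphic. Indeed, $\sum_pU_pp^{-1/2-z}$ converges almost surely at each of the points $z=1/k$, $k\ge1$, because its terms are independent and centered, with summable variances. A Dirichlet series that converges at a point converges locally uniformly to the right of it, and the remaining terms of $G$ are $O(p^{-1-2\Re z})$.

For $\beta\in\C$ and $0<\eps\le1/e$, we set
\[
\Phi_\beta(z)=\bigl|e^{\beta G(z)}\bigr|,\qquad Z_\eps(\beta)=\int_0^1\Phi_\beta(\eps+ih)\,dh,\qquad \lambda=\frac{|\beta|^2}4,\qquad L=\log\frac1\eps\ge1.
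\]
Thus Theorem \ref{th:zeta} concerns the limit of $L^{-1}\log Z_\eps(\beta)$ as $\eps\to0$. We drop $\beta$ from the notation when it is fixed. The constants implied by $O$, $\ll$ and $\asymp$ may depend on $\beta$ and on the exponents $c_j,\delta,q$ below, but on nothing else.

Apart from Euler's product, all the arithmetic we need is the estimate
\begin{equation}\label{eq:primes}
\Re\sum_pp^{-1-w}=\log\frac1{|w|}+O(1)\qquad(0<\Re w\le6,\ |\Im w|\le1).
\end{equation}
To see it, note that the left-hand side is $\log|\zeta(1+w)|+O(1)$, and that partial summation gives
\[
\frac{w\,\zeta(1+w)}{1+w}=1-w\int_1^\infty\{x\}\,x^{-2-w}\,dx .
\]
On each interval $[n,n+1)$, the average of the fractional part $\{x\}$ against a decreasing weight is at most $1/2$. Hence the last term has modulus at most $|w|/(2+2\Re w)\le1/2$, and so $|\zeta(1+w)|\asymp1/|w|$.

\subsection{Joint moments of the random zeta function}

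\begin{lemma}\label{le:mom}
Fix $\beta\in\C$ and $c_1,\dots,c_m\in\R$. For all points $z_1,\dots,z_m$ with $0<\Re z_j\le3$ and $|\Im(z_j-z_k)|\le1$,
\begin{equation}\label{eq:mom}
\E\prod_{j=1}^m\Phi(z_j)^{c_j}\asymp\prod_{j,k=1}^m|z_j+\overline{z_k}|^{-\lambda c_jc_k}.
\end{equation}
In particular, $\E\,\Phi(z)\asymp(\Re z)^{-\lambda}$ for $0<\Re z\le3$, and $\E Z_\eps\asymp\eps^{-\lambda}$.
\end{lemma}

\begin{proof}
The product on the left is $\exp\sum_pT_p$, where the variables
\[
T_p=-\Re\Bigl(\beta\sum_jc_j\log(1-U_pp^{-1/2-z_j})\Bigr)
\]
are independent. Expanding the logarithm shows that $\E T_p=0$ and
\[
T_p=\Re(a_pU_p)+O(1/p),\qquad\text{where}\quad a_p=\beta\sum_jc_jp^{-1/2-z_j}=O(p^{-1/2}).
\]
Therefore $\E T_p^2=\frac12|a_p|^2+O(p^{-3/2})$, and $\log\E e^{T_p}=\frac14|a_p|^2+O(p^{-3/2})$. Since $\sum_p|a_p|^2<\infty$, the same estimate with $2c_j$ in place of $c_j$ shows that the partial products $\prod_{p\le x}e^{T_p}$ are bounded in $L^2$. We may thus take expectations factor by factor, and the logarithm of the left-hand side of \eqref{eq:mom} is
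\[
\frac14\sum_p|a_p|^2+O(1)=\lambda\sum_{j,k}c_jc_k\,\Re\sum_pp^{-1-z_j-\overline{z_k}}+O(1).
\]
Now apply \eqref{eq:primes}.
\end{proof}

\subsection{Three probability estimates}
We state the three estimates together and then prove them in turn. The first is the heart of the argument.

\begin{lemma}\label{le:frac}
If $0<\delta<1$ and $\lambda(1+\delta)<1$, then $\E Z_\eps^{1+\delta}\ll\eps^{-\lambda(1+\delta)}$.
\end{lemma}

The second accounts for the freezing. Define
\[
K_\eps=\{z:\ \eps/2\le\Re z\le2\eps,\ -1\le\Im z\le2\},\qquad S_\eps(\beta)=\max_{z\in K_\eps}\Phi_\beta(z).
\]

\begin{lemma}\label{le:max}
If $|\beta|=2$, then $\E S_\eps(\beta)\ll\eps^{-2}$.
\end{lemma}

The third says that $\log Z_\eps$ fluctuates by at most about $\sqrt L$.

\begin{lemma}\label{le:conc}
For every $\beta\in\C$, the variable $Y=\log Z_\eps(\beta)$ is integrable, and
\[
\E\exp\bigl(|Y-\E Y|/\sqrt L\bigr)\ll1.
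\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{le:frac}]
Since $Z_\eps^{1+\delta}=\int_0^1\Phi(\eps+ih)Z_\eps^\delta\,dh$, it suffices to bound $\E[\Phi(z)Z_\eps^\delta]$ uniformly for $z=\eps+ih$, $h\in[0,1]$. Let $r$ run over the numbers $2\eps,4\eps,8\eps,\dots$ not exceeding $3$. The sets
\[
I_r=\{h'\in[0,1]:\ r/2\le\eps+|h-h'|<r\}
\]
partition $[0,1]$, and $I_r$ has measure at most $2r$. Put
\[
x_r=\int_{I_r}\Phi(\eps+ih')\,dh',\qquad y_r=r\,(r/\eps)^\lambda\,\Phi(r+ih).
\]
For $x\ge0$ and $y>0$ one has $x^\delta\le y^\delta+xy^{\delta-1}$, as is seen by separating the cases $x\le y$ and $x>y$. Together with the subadditivity of $x\mapsto x^\delta$, this gives
\begin{equation}\label{eq:split}
Z_\eps^\delta\le\sum_rx_r^\delta\le\sum_r\bigl(y_r^\delta+x_ry_r^{\delta-1}\bigr).
\end{equation}

Let $h'\in I_r$ and $z'=\eps+ih'$. For the three points $z$, $z'$ and $r+ih$, every quantity $|z_j+\overline{z_k}|$ in \eqref{eq:mom} is $\asymp r$, except for $z+\overline z=z'+\overline{z'}=2\eps$. Hence Lemma \ref{le:mom} yields
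\begin{align*}
\E\bigl[\Phi(z)\,\Phi(r+ih)^\delta\bigr]&\asymp r^{-\lambda(1+\delta)^2}(r/\eps)^{\lambda},\\
\E\bigl[\Phi(z)\,\Phi(z')\,\Phi(r+ih)^{\delta-1}\bigr]&\asymp r^{-\lambda(1+\delta)^2}(r/\eps)^{2\lambda},
\end{align*}
the exponents $c_j$ summing to $1+\delta$ in both cases. Integrate the second estimate over $h'\in I_r$. We find that $\E[\Phi(z)y_r^\delta]$ and $\E[\Phi(z)x_ry_r^{\delta-1}]$ are both
\[
\ll r^\delta\,(r/\eps)^{\lambda(1+\delta)}\,r^{-\lambda(1+\delta)^2}=\eps^{-\lambda(1+\delta)}\,r^{\delta(1-\lambda(1+\delta))}.
\]
The last exponent of $r$ is positive, so the sum over $r$ is a geometric sum of size $O(\eps^{-\lambda(1+\delta)})$. By \eqref{eq:split}, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:max}]
Being the modulus of a holomorphic function, $\Phi$ is at most its average over any disc about a given point. The discs of radius $\eps/4$ centered in $K_\eps$ lie in the rectangle $[\eps/4,3\eps]\times[-2,3]$. This rectangle has area $O(\eps)$, and $\E\,\Phi\ll1/\eps$ on it by Lemma \ref{le:mom}. Hence $\E S_\eps\ll\eps^{-2}\cdot\eps\cdot\eps^{-1}$.
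\end{proof}

\begin{proof}[Proof of Lemma \ref{le:conc}]
By Cauchy--Schwarz, $Z_\eps(\beta)Z_\eps(-\beta)\ge1$. Hence $|Y|\le Z_\eps(\beta)+Z_\eps(-\beta)$, which is integrable.

Changing the value of one variable $U_p$ changes $\log\Phi(\eps+ih)$, and therefore also $Y$, by at most
\[
d_p=-2|\beta|\log(1-p^{-1/2-\eps})\ll p^{-1/2-\eps}.
\]
By independence, the martingale $M_N=\E[Y\mid U_p,\ p\le N]-\E Y$ has increments bounded by the $d_p$. The Azuma--Hoeffding inequality \cite{Az} states that then $\E e^{tM_N}\le\exp(\frac{t^2}2\sum_pd_p^2)$ for all real $t$. Here $\sum_pd_p^2\ll L$ by \eqref{eq:primes}. Take $t=\pm L^{-1/2}$. Since $M_N\to Y-\E Y$ almost surely, Fatou's lemma completes the proof.
\end{proof}

\section{Proof of Theorem \ref{th:zeta}}\label{S3}

\subsection{The mean free energy}

\begin{proposition}\label{pr:mean}
For every $\beta\in\C$, we have $L^{-1}\E\log Z_\eps(\beta)\to f(\beta)$ as $\eps\to0$.
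\end{proposition}

\begin{proof}
\emph{The case $|\beta|<2$.} Choose $\delta$ as in Lemma \ref{le:frac}. Put $W=\eps^\lambda Z_\eps$ and $\psi(t)=\log\E W^t$. By Lemmas \ref{le:mom} and \ref{le:frac}, $\psi(1)=O(1)$ and $\psi(1+\delta)\le O(1)$. Since $\psi$ is convex, it follows that
\[
\psi(t)\ge\psi(1)-\frac{1-t}\delta\bigl(\psi(1+\delta)-\psi(1)\bigr)\ge-O(1)\qquad(0<t\le1).
\]
On the other hand, for $t=L^{-1/2}$, Lemma \ref{le:conc} gives $\psi(t)\le t\,\E\log W+O(1)$. Hence $\E\log W\ge-O(\sqrt L)$. Jensen's inequality gives $\E\log W\le\psi(1)=O(1)$, and so
\[
\E\log Z_\eps=\lambda L+O(\sqrt L).
\]

\emph{The case $|\beta|\ge2$.} Write $\beta=bu$ with $b\ge2$ and $|u|=1$. Then $Z_\eps(\beta)\le S_\eps(2u)^{b/2-1}Z_\eps(2u)$. By Jensen's inequality and Lemmas \ref{le:max} and \ref{le:mom},
\[
\E\log Z_\eps(\beta)\le(b/2-1)\,2L+L+O(1)=(b-1)L+O(1).
\]
For the lower bound, H\"older's inequality shows that $a\mapsto\E\log Z_\eps(au)$ is convex. At $a=b$ it thus lies above the line through its values at any two points $0<a_1<a_2<2$. By the first case,
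\[
\liminf_{\eps\to0}\frac{\E\log Z_\eps(\beta)}L\ge\frac{a_2^2}4+(b-a_2)\frac{a_1+a_2}4 .
\]
The right-hand side tends to $b-1$ as $a_1,a_2\to2$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{th:zeta}: convergence in mean]
By Lemma \ref{le:conc}, for every $q>0$,
\begin{equation}\label{eq:Lq}
\E\left|\frac{\log Z_\eps(\beta)-\E\log Z_\eps(\beta)}{L}\right|^q\ll L^{-q/2}.
\end{equation}
With Proposition \ref{pr:mean}, this gives convergence in $L^q$, and hence in probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:zeta}: almost sure convergence]
Let $\eps_n=e^{-\sqrt n}$. For $q=6$ and $\eps=\eps_n$, the bound in \eqref{eq:Lq} is $n^{-3/2}$, which is summable. Hence, by Proposition \ref{pr:mean}, almost surely
\begin{equation}\label{eq:seq}
n^{-1/2}\log Z_{\eps_n}(\beta')\to f(\beta')\qquad\text{for all }\beta'\in\Q+i\Q.
\end{equation}
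For $\omega\in\{\pm2,\pm2i\}$, Lemma \ref{le:max} and Markov's inequality give $\P(S_{\eps_n}(\omega)>\eps_n^{-3})\ll\eps_n$, which is summable too. By the Borel--Cantelli lemma, almost surely for all large $n$ we have $|\Re G|,|\Im G|\le\frac32\sqrt n$ on $K_{\eps_n}$, and therefore
\begin{equation}\label{eq:sup}
|G|\le3\sqrt n\quad\text{on }K_{\eps_n}.
\end{equation}

Fix an outcome for which \eqref{eq:seq} and \eqref{eq:sup} hold. Let $n$ be large, $\eps\in[\eps_{n+1},\eps_n]$ and $h\in[0,1]$. Then $\eps_n-\eps\le\eps_n/(2\sqrt n)\le\eps_n/4$, so the disc of radius $\eps_n/4$ about $\eps+ih$ lies in $K_{\eps_n}$. Cauchy's estimate gives $|G'(\eps+ih)|\le12\sqrt n/\eps_n$ for all such $\eps$, whence $|G(\eps+ih)-G(\eps_n+ih)|\le6$. Using \eqref{eq:sup} once more, we get for all $\beta,\beta'\in\C$
\[
\bigl|\log Z_\eps(\beta)-\log Z_{\eps_n}(\beta')\bigr|\le6|\beta|+3\sqrt n\,|\beta-\beta'|.
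\]
Since $\sqrt n\le L\le\sqrt{n+1}$, it follows from \eqref{eq:seq} that
\[
\limsup_{\eps\to0}\bigl|L^{-1}\log Z_\eps(\beta)-f(\beta')\bigr|\le3|\beta-\beta'|\qquad(\beta\in\C,\ \beta'\in\Q+i\Q).
\]
Letting $\beta'\to\beta$ and using the continuity of $f$ finishes the proof.
\end{proof}

\section{The unit disc: proof of Theorem \ref{th:disc}}\label{S4}

Redefine $G(z)=H(e^{-\pi z})$ for $\Re z>0$, and keep the other notation. The form of $\zr$ entered the argument above only through Lemma \ref{le:mom} and the martingale estimate in Lemma \ref{le:conc}. We check both for the new $G$.

First, \eqref{eq:primes} is replaced by
\[
\Re\sum_{n\ge1}\frac{e^{-\pi nw}}n=-\log|1-e^{-\pi w}|=\log\frac1{|w|}+O(1),
\]
valid in the same range of $w$. Lemma \ref{le:mom} then follows from the identity $\E\exp\Re\sum_na_nG_n=\exp(\frac14\sum_n|a_n|^2)$, with $a_n=\beta n^{-1/2}\sum_jc_je^{-\pi nz_j}$.

Second, write $G_n=(V_n+iV'_n)/\sqrt2$ with independent standard real Gaussians $V_n,V'_n$. By Cauchy--Schwarz, $M_N=\E[Y\mid G_1,\dots,G_N]-\E Y$ is a Lipschitz function of $(V_n,V'_n)_{n\le N}\in\R^{2N}$, with a constant $D$ satisfying $D^2\le|\beta|^2\sum_ne^{-2\pi n\eps}/n\ll L$. The Gaussian concentration inequality \cite[Theorem 5.5]{BLM} gives $\E e^{tM_N}\le e^{t^2D^2/2}$ for all real $t$, and Lemma \ref{le:conc} follows as before.

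Thus, almost surely, $L^{-1}\log Z_\eps(\beta)\to f(\beta)$ for all $\beta$. With $r=e^{-\pi\eps}$, the quantity $\pi Z_\eps(\beta)$ is the integral in Theorem \ref{th:disc} restricted to the lower half of the circle. The upper half obeys the same limit, because $H(-z)$ has the same law as $H(z)$. Since $\log(1/(1-r))=L+O(1)$, adding the two halves proves the theorem. \qed

\end{document}
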